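\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Robin eigenvalues in polyhedra]{Robin eigenvalues in polyhedra:\\ effective operators and an Efimov effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
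In a polygon with a strongly attractive Robin boundary condition, finitely many Laplacian eigenvalues are induced by the corners, and in the absence of threshold resonances the next ones are governed by the Dirichlet Laplacians on the sides. We study how far this picture extends to higher dimensions. For every polyhedron in $\RR^3$, resonant or not, the eigenvalues that follow the finitely many vertex-induced ones are given, with an optimal remainder, by a Laplacian on the graph of the sharpest edges. In any dimension we find the effective operator of every simple convex polytope, and we show that a convex polytope has Dirichlet asymptotics if and only if it has no threshold resonance. Finally, the Robin Laplacian on a polyhedral cone has finitely many eigenvalues below its essential spectrum in dimensions $d\le4$, whereas for each $d\ge5$ there is a convex cone with $d+1$ facets which has infinitely many. For the corresponding polytopes all eigenvalues are vertex-induced.
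\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^d$ be a bounded Lipschitz domain and let $R^\Omega_\alpha$, $\alpha>0$, be the Laplacian in $L^2(\Omega)$ with the attractive Robin condition $\partial_\nu u=\alpha u$, i.e.\ the operator of the form
\[
\int_\Omega|\nabla u|^2-\alpha\int_{\partial\Omega}u^2,\qquad u\in H^1(\Omega).
\]
We write $E_j(A)$ for the $j$-th eigenvalue of an operator $A$, with multiplicities. A central problem in the subject is to describe $E_j(R^\Omega_\alpha)$, for fixed $j$ and $\alpha\to\infty$, by an operator living on the boundary. For smooth domains this is a Schr\"odinger operator whose potential is a multiple of the mean curvature~\cite{pp}.

For polygons the answer has two parts. The corners induce a finite number $K$ of eigenvalues~\cite{kh,kp}. Khalile, Ourmi\`eres-Bonafos and Pankrashkin~\cite{kop} proved that, if the convex corners are non-resonant, then $E_{K+n}(R^\Omega_\alpha)+\alpha^2$ tends to the $n$-th eigenvalue of the direct sum of the Dirichlet Laplacians on the sides. Recently Pankrashkin~\cite{p26} showed that a corner is resonant exactly when the associated sector carries a bounded solution at the bottom of its essential spectrum, and that this happens only for the openings $\frac{\pi}{2n+1}$.

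Much less is known for polyhedra in dimension $d\ge3$. The leading term of the first eigenvalue was found by Levitin and Parnovski~\cite{lp} and by Bruneau and Popoff~\cite{bp}. The discrete spectrum of cones with smooth cross-sections, where curvature can produce infinitely many eigenvalues, was studied in~\cite{bpp,p16}; see also~\cite{pv} for sharp cones. Apart from separable examples, we know of no result which says whether a polyhedral vertex induces finitely many eigenvalues, or which operator governs the next ones. These two questions are the subject of the present paper.

A \emph{polyhedral cone} is a rotated open epigraph of a continuous, piecewise linear, positively homogeneous function (a half-line in dimension one). A \emph{polyhedron} is a bounded domain which coincides near each boundary point $p$ with a shifted polyhedral cone $p+\cK_p$; convexity is not required. The \emph{faces} of a polyhedron or of a polyhedral cone are the connected components of the subsets of the boundary on which $\cK_p$ is constant. They are open in their affine hulls, and $\partial F$ denotes the relative boundary of a face $F$. The faces of dimensions $0$, $1$ and $d-1$ are the vertices, edges and facets. If $p$ belongs to a $k$-dimensional face $F$, then $\cK_p=\RR^k\times\cC_F$ with a polyhedral cone $\cC_F\subset\RR^{d-k}$.

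For a cone $\cC$ let $T_\cC$ be the Laplacian with the condition $\partial_\nu u=u$, and put
\[
T_F:=T_{\cC_F},\qquad \Lambda_F:=\inf\spec T_F.
\]
Thus $\Lambda_F=-1$ for facets. For a face of dimension $d-2$ with dihedral angle $2\theta$ one has $\Lambda_F=-1/\sin^2\theta$ if $\theta<\frac\pi2$, and $\Lambda_F=-1$ otherwise~\cite{lp}. For cones of dimension at least two it is known~\cite{bp} that
\begin{equation}\label{hvz}
\inf\spec_{\rm ess}T_\cC=\min\{\Lambda_F:\ F\text{ is a face of }\cC,\ \dim F\ge1\}.
\end{equation}
In particular, $\Lambda_G\le\Lambda_F$ whenever $G\subset\partial F$.

Now let $\Omega\subset\RR^d$, $d\ge3$, be a polyhedron. Its \emph{threshold} is
\[
\Sigma:=\min\{\Lambda_F:\ F\text{ is a face of }\Omega,\ \dim F\ge1\}.
\]
We call a face $F$ \emph{active} if $\dim F\ge1$, $\Lambda_F=\Sigma$, and $\Lambda_{F'}>\Sigma$ for all faces $F'$ with $F\subset\partial F'$. By \eqref{hvz}, $\Sigma$ is then an isolated simple eigenvalue of $T_F$, and we denote by $\psi_F>0$ its normalized eigenfunction. For $d=3$ the active faces are the edges with the smallest dihedral angle $2\theta$, and $\Sigma=-1/\sin^2\theta$.

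Let $K\le\infty$ be the total number of eigenvalues below $\Sigma$ of the operators $T_v$, where $v$ runs through the vertices. Denote these eigenvalues by $\cE_1\le\cE_2\le\dots$, and put $\cE_j:=\Sigma$ for $j>K$. A standard localization (Lemma~\ref{rough}) gives
\begin{equation}\label{lead}
E_j(R^\Omega_\alpha)=\cE_j\alpha^2+O(1)\quad\text{for each fixed }j.
\end{equation}
The eigenvalues with $j\le K$ will be called \emph{vertex-induced}.

\begin{definition}
Let $Z$ be the union of the vertices and of the boundaries of the active faces. A \emph{threshold resonance} at a face $G\subset Z$ is a weak solution $\Phi\not\equiv0$ of
\begin{equation}\label{res}
-\Delta\Phi=\Sigma\Phi\text{ in }\cC_G,\qquad \partial_\nu\Phi=\Phi\text{ on }\partial\cC_G,\qquad \frac{\Phi}{1+|X|}\in L^2(\cC_G).
\end{equation}
\end{definition}

The last condition takes the place of the boundedness used in~\cite{p26}. Along an active edge both conditions allow a constant profile and exclude linear growth.

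Assume that all active faces are edges, or that $\Omega$ is a \emph{simple} convex polytope, i.e.\ exactly $d$ facets meet at each vertex. The \emph{effective operator} $L$ is the direct sum of the following parts.
\begin{itemize}
\item The zero operator on $\bigoplus_v\ker(T_v-\Sigma)$.
\item A Laplacian on the graph of the active edges. We will see that a solution of \eqref{res} at a vertex $v$ of this graph is asymptotic to $a_e\psi_e$, $a_e\in\RR$, along each active edge $e$ starting at $v$. The vectors $(a_e)$ so obtained form a linear space $\cA_v$. The Laplacian is defined by the form $\sum_e\int_e|\phi_e'|^2$ on the functions $\phi_e\in H^1(e)$ with $(\phi_e(v))_e\in\cA_v$ for all $v$.
\item A mixed Laplacian on each active face $F$ with $\dim F\ge2$. Let $n_i$ be the inner unit normals of the facets $\Gamma_i$, and let $\xi_F$ be the shortest vector with $n_i\cdot\xi_F\ge1$ whenever $F\subset\overline\Gamma_i$. On the facet of $F$ cut out by $\overline\Gamma_i$ one imposes the Neumann condition if $n_i\cdot\xi_F=1$ and the Dirichlet condition if $n_i\cdot\xi_F>1$. The case $n_i\cdot\xi_F<1$ does not occur.
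\end{itemize}
For a simple polytope one has $\Lambda_F=-|\xi_F|^2$ for all faces, so the threshold and the active faces are explicit.

\begin{theorem}\label{thm1}
Assume that
\begin{itemize}
\item[(i)] $\Omega$ is any polyhedron in $\RR^3$ or, more generally, a polyhedron all of whose active faces are edges, or
\item[(ii)] $\Omega$ is any simple convex polytope in $\RR^d$.
\end{itemize}
Then $K<\infty$, the operator $L$ has compact resolvent, and for each $n\in\mathbb N$
\begin{equation}\label{main}
E_{K+n}(R^\Omega_\alpha)=\Sigma\alpha^2+E_n(L)+o(1),\qquad\alpha\to\infty.
\end{equation}
In case \textup{(i)} the remainder is $O(\alpha^{-1})$.
\end{theorem}

No non-resonance condition is imposed here. The remainder in (i) is optimal: for the unit cube, separation of variables gives $K=8$ and $E_9=-2\alpha^2+\pi^2+4\pi^2\alpha^{-1}+O(\alpha^{-2})$.

For general convex polytopes we have the following counterpart of the results of~\cite{kop,p26}. Let $L^D$ be the direct sum of the Dirichlet Laplacians on the active faces.

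\begin{theorem}\label{thm2}
For a convex polytope $\Omega\subset\RR^d$ the following are equivalent:
\begin{itemize}
\item[(A)] $K<\infty$, and $E_{K+n}(R^\Omega_\alpha)=\Sigma\alpha^2+E_n(L^D)+o(1)$ for each $n\in\mathbb N$;
\item[(B)] no face $G\subset Z$ has a threshold resonance.
\end{itemize}
\end{theorem}

Since a polyhedron has no curvature, one could expect $K$ to be always finite. This is true exactly up to dimension four.

\begin{theorem}\label{thm3}
\textup{(a)} If $\cC\subset\RR^d$ is a polyhedral cone and $d\le4$, then $T_\cC$ has finitely many eigenvalues below its essential spectrum. The same holds in any dimension if $\cC$ is simplicial, i.e.\ an intersection of $d$ half-spaces with independent normals.

\textup{(b)} For every $d\ge5$ there is a convex polyhedral cone $\cC\subset\RR^d$ with $d+1$ facets such that $T_\cC$ has infinitely many eigenvalues below its essential spectrum, and there is a convex polytope in $\RR^d$ with $K=\infty$.
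\end{theorem}

For the polytope in (b) the limits of $\alpha^{-2}E_j(R^\Omega_\alpha)$ take infinitely many values by \eqref{lead}, so no formula of the type \eqref{main} can hold. We do not determine the effective operator in the cases with $d\ge4$ and $K<\infty$ which are not covered by Theorems~\ref{thm1} and~\ref{thm2}.

The mechanism in (b) is a geometric version of the Efimov effect in the three-body problem~\cite{ef,yaf}: a slowly decaying threshold resonance at an edge creates an attractive inverse-square potential along that edge. A variational approach to the Efimov effect is due to Ovchinnikov and Sigal~\cite{os}, and its occurrence in other few-body geometries is discussed in~\cite{nt}.

Section~\ref{sec2} collects general estimates. In Section~\ref{sec3} we study a vertex at which only edges are active, and Section~\ref{sec4} deduces Theorem~\ref{thm1}. That threshold solutions determine the vertex conditions is known for thin waveguides from the work of Molchanov and Vainberg~\cite{mv} and Grieser~\cite{gr}. Our cones have no cylindrical ends, and we use a variational argument instead of scattering theory. Theorem~\ref{thm2} is proved in Section~\ref{sec5} by an induction on Hardy inequalities, and Theorem~\ref{thm3}(a) in Section~\ref{sec6}. The use of Hardy inequalities together with slowly varying cut-offs comes from the many-body theory of Vugalter and Zhislin~\cite{vz}; see also~\cite{bbv}. Section~\ref{sec7} contains the construction for Theorem~\ref{thm3}(b) and depends only on Section~\ref{sec2}.

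\section{Preparations}\label{sec2}

\subsection{Localization estimates}

All functions are real-valued. The set $U$ is either a polyhedral cone or $\alpha\Omega$ with a large $\alpha$. We put $r(X):=1+|X|$ in the first case and $r(X):=\alpha$ in the second. The constants $c,C>0$ do not depend on $\alpha$ and may change from line to line, $B_s$ is the ball of radius $s$ about the origin, and $\|\cdot\|$ is the $L^2$-norm. We fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Denote
\[
q(u):=\int_U\big(|\nabla u|^2-\Sigma u^2\big)-\int_{\partial U}u^2,
\]
and write $q_F$ if $U=\cC_F$. When a cone is considered on its own, $\Sigma$ is a given negative number. On $\alpha\Omega$ the eigenvalues of the form $\alpha^2q$ are
\[
\mu_j:=E_j(R^\Omega_\alpha)-\Sigma\alpha^2 .
\]
We use the trace inequality and, for Lipschitz $\chi_j$ with $\sum\chi_j^2=1$, the IMS formula:
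\begin{equation}\label{basic}
q(u)\ge\tfrac12\|\nabla u\|^2-C\|u\|^2,\qquad q(u)=\sum_j q(\chi_ju)-\sum_j\int_U|\nabla\chi_j|^2u^2 .
\end{equation}
Let $H^1_{\rm loc}$ consist of the functions which are $H^1$ on bounded parts of $U$. A \emph{weak solution} is a function $u\in H^1_{\rm loc}$ with $q(u,\varphi)=0$ for all $\varphi\in H^1$ of bounded support. For Lipschitz $\chi$ of bounded support it satisfies
\begin{equation}\label{cacc}
q(\chi u)=\int_U|\nabla\chi|^2u^2 .
\end{equation}

\begin{lemma}\label{loc}
Let $Y$ be a closed union of faces of $U$ such that $\Lambda_F>\Sigma$ for all other faces, and let $d_Y:=\dist(\cdot,Y)$. There are $\gamma,\delta,r_0>0$ with the following properties.
\begin{itemize}
\item[(a)] $q(u)\ge\gamma\|u\|^2_{H^1}-C\int_{d_Y\le r_0}u^2$ for all $u\in H^1(U)$.
\item[(b)] If $u$ is a weak solution with $u/r\in L^2$, and $|\nabla\beta|\le\delta$, then $\|e^\beta u\|^2_{H^1}\le C\int_{d_Y\le r_0}e^{2\beta}u^2$.
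\item[(c)] There is a Lipschitz $\chi:U\to[0,1]$, vanishing for $d_Y\ge\sqrt r$, such that
\[
q(u)\ge q(\chi u)+\frac\gamma2\int_U(1-\chi^2)u^2-C\int_Ue^{-c\sqrt r}u^2,\qquad u\in H^1(U).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider the hyperplanes spanned by the facets. By linear algebra there is $M>1$ such that those of them which meet a ball $X+B_s$ have a common point in $X+B_{Ms}$; for $U=\alpha\Omega$ this holds as long as $s/\alpha$ is small. Given $s_0$, go through the radii $s=M^js_0$. After a bounded number of steps the balls $X+B_s$ and $X+B_{Ms}$ meet the same hyperplanes, and these pass through one point $p$ of the larger ball. Hence either $X+B_{s_0}$ does not meet $\partial U$, or $U$ coincides in this ball with $p+\cK_p$, where $p\in\partial U$ and $|X-p|\le Cs_0$.

Apply the IMS formula with cut-offs supported in balls of radius $s_0$. The error is at most $Cs_0^{-2}\|u\|^2$. For the balls whose centers satisfy $d_Y>Cs_0$ we have $q(\chi_ju)\ge c\|\chi_ju\|^2$ with $c$ independent of $s_0$. A large $s_0$ gives (a) with the $L^2$-norm, and the trace inequality upgrades it to the $H^1$-norm.

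(b) Choose $\delta$ with $\pi^2\delta^2\le\gamma/2$. By approximation, \eqref{cacc} holds for the function $\chi=\exp\min\{\beta,N-\delta|X|\}$. Apply (a) to $\chi u$ and let $N\to\infty$.

(c) Put $\vartheta:=\frac\pi2\min\{1,e^{\delta(d_Y-\sqrt r)}\}$ and $\chi:=\cos\vartheta$. Then $|\nabla\vartheta|\le2\delta\vartheta\le\pi\delta\sin\vartheta$. Use the IMS formula for $\cos\vartheta$ and $\sin\vartheta$, and apply (a) to $u\sin\vartheta$.
\end{proof}

Part (a) with $Y=\{0\}$ contains the lower bound in \eqref{hvz}, and the upper bound follows by translating test functions. By (b), eigenfunctions below the essential spectrum of a cone decay exponentially. So for an active face $F$ we have
\begin{equation}\label{gap}
e^{c|y|}\psi_F\in H^1(\cC_F),\qquad q_F(u)\ge c\,\|u-\langle u,\psi_F\rangle\psi_F\|^2 .
\end{equation}
Near $\alpha F$ we use orthogonal coordinates $(z,y)$, with $z$ along the face and $y\in\cC_F$. For $\phi\in L^2(F)$ define a function on $\alpha\Omega$ by
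\begin{equation}\label{Jdef}
(J_\alpha\phi)(z,y):=\alpha^{-\frac12\dim F}\phi(z/\alpha)\,\psi_F(y)\,\eta\big(|y|/\sqrt\alpha\big).
\end{equation}
By \eqref{gap},
\begin{equation}\label{Jlim}
\|J_\alpha\phi\|\to\|\phi\|,\qquad\alpha^2q(J_\alpha\phi)\to\|\nabla\phi\|^2\qquad\text{for }\phi\in C_c^\infty(F).
\end{equation}

\begin{lemma}\label{rough}
Formula \eqref{lead} holds for every polyhedron. If $K<\infty$, then $\limsup\mu_{K+n}\le E_n(L^D)$.
\end{lemma}

\begin{proof}
Cover $\overline\Omega$ by finitely many balls which lie in $\Omega$ or in which $\Omega$ coincides with the tangent cone at the center, using exactly one ball centered at each vertex. The IMS formula and the min-max principle give the lower bound in \eqref{lead}. For the upper bounds use eigenfunctions of the $T_v$, cut off at the distance $c\alpha$ from the vertices, together with the functions in \eqref{Jlim}. For small $c$ these two families have disjoint supports.
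\end{proof}

\subsection{Two abstract lemmas}

The first one is a variant of the comparison principle of Post~\cite{post}, which was also used in~\cite{kop}.

\begin{lemma}\label{comp}
Let $A\ge0$ be an operator with compact resolvent and form $l$, and let $C_0>0$. Assume that a linear map $u\mapsto\phi$, defined on a subspace of $H^1(\alpha\Omega)$ of codimension at most $K<\infty$, satisfies
\[
l(\phi)\le\alpha^2q(u)+\eps N(u),\qquad\|u\|^2\le\|\phi\|^2+\eps N(u),
\]
where $N(u):=\alpha^2q(u)+C_0\|u\|^2$. Then $\mu_{K+n}\ge E_n(A)-C\eps$ for small $\eps$, with constants depending only on $C_0$ and on an upper bound for $E_n(A)$.
\end{lemma}

\begin{proof}
We may assume $\mu_{K+n}\le E_n(A)$. The given subspace contains an $n$-dimensional space on which $\alpha^2q(u)\le\mu_{K+n}\|u\|^2$. On it $\|\phi\|^2\ge(1-C\eps)\|u\|^2$ and $l(\phi)\le(\mu_{K+n}+C\eps)\|u\|^2$. Apply the min-max principle to the image.
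\end{proof}

Let $\kappa$ be the number of eigenvalues of $T_\cC$ below $\Sigma$. If $\kappa<\infty$, we fix a $\kappa$-dimensional space $\cX_-\subset H^1(\cC)$ of functions with bounded support on which $q$ is negative definite. We call $u\in H^1_{\rm loc}$ \emph{admissible} if $q(u,\varphi)=0$ for all $\varphi\in\cX_-$. This condition is local, so it also makes sense at a vertex of $\alpha\Omega$. Weak solutions are admissible.

\begin{lemma}\label{fred}
Let $\cX$ be a Hilbert space, continuously embedded in $H^1_{\rm loc}$, in which the $H^1$-functions of bounded support are dense. Assume that $q$ extends to a bounded form on $\cX$ which is the sum of a coercive form and a compact one. Then $\kappa<\infty$ and $\dim\ker q<\infty$. Moreover, for a suitable $R_0$ one has $q(u)\ge c\|u\|_\cX^2$ for all admissible $u\in\cX$ which are orthogonal to $\ker q$ in $L^2(\cC\cap B_{R_0})$.
\end{lemma}

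\begin{proof}
The operator representing $q$ in $\cX$ has strictly positive essential spectrum. So its kernel and its Morse index are finite, and the index equals $\kappa$ by density and the min-max principle. By the maximality of $\cX_-$ we have $q\ge0$ on admissible functions. By the Cauchy--Schwarz inequality, an admissible $u$ with $q(u)=0$ lies in $\ker q$. Choose $R_0\ge2$ so that $B_{R_0}$ contains the supports of the functions in $\cX_-$ and the restriction to $B_{R_0}$ is injective on $\ker q$. On the closed subspace in the statement $q$ is then positive definite and coercive up to a compact form, hence coercive.
\end{proof}

\subsection{Convex and concave cones}

Let $U$ be convex, with facets $\Gamma_i$ and inner unit normals $n_i$. For $\xi\in\RR^d$ the divergence theorem gives
\begin{equation}\label{gs}
\int_U\big(|\nabla u|^2+|\xi|^2u^2\big)-\int_{\partial U}u^2=\int_U|\nabla u+\xi u|^2+\sum_i(n_i\cdot\xi-1)\int_{\Gamma_i}u^2 .
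\end{equation}
This is the ground state transform with respect to $e^{-\xi\cdot X}$; such exponentials were used for cones in~\cite{lp}.

\begin{lemma}\label{simp}
Let $\cC=\{X: n_i\cdot X>0,\ 1\le i\le d\}$ be simplicial. Then $\Lambda_F=-|\xi_F|^2$ for every face $F$. Assume in addition that $\Lambda_G\ge\Sigma$ for all faces of positive dimension and that $F$ is active with $\dim F\ge2$. Then $\psi_F$ is a multiple of $e^{-\xi_F\cdot y}$, and $n_i\cdot\xi_F\ge1$ for all $i$, with equality if $F\subset\overline\Gamma_i$. No other face is active, $T_\cC\ge\Sigma$, and $\ker(T_\cC-\Sigma)=\{0\}$.
\end{lemma}

\begin{proof}
Label the faces by the sets $I$ of the indices $i$ with $n_i\cdot X=0$. By \eqref{gs}, $\Lambda_I\ge-|\xi_I|^2$. The Lagrange multiplier rule gives $\xi_I=\sum_{i\in I'}c_in_i$ with $I'\subset I$, $c_i>0$, and $n_i\cdot\xi_I=1$ for $i\in I'$. So $e^{-\xi_I\cdot y}$ is an eigenfunction on $\cC_{I'}$, and $\Lambda_I\le\Lambda_{I'}\le-|\xi_I|^2$. If $I$ is active, then $I'=I$.

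Let $F$ correspond to $I$ and let $i\notin I$. The face $I\cup\{i\}$ has positive dimension, so $|\xi_{I\cup\{i\}}|\le|\xi_I|$. The shortest vector is unique, hence $\xi_{I\cup\{i\}}=\xi_I$ and $n_i\cdot\xi_I\ge1$. If $I_1$ is active as well, then $\xi_I$ satisfies the constraints for $I_1$ and has the minimal length, so $\xi_{I_1}=\xi_I$. Comparing the expansions in the basis $(n_i)$ gives $I_1=I$. Finally, \eqref{gs} shows that $q\ge0$ and that $q(u)=0$ only for multiples of $e^{-\xi_I\cdot X}\notin L^2(\cC)$.
\end{proof}

\begin{lemma}\label{conc}
If a polyhedral cone $\cC$ has no dihedral angle smaller than $\pi$, then its complement is convex and $T_\cC\ge-1$. Every polyhedron has $\Sigma<-1$.
\end{lemma}

\begin{proof}
The function defining $\cC$ is concave along generic lines, hence concave. So the inner normal half-lines starting on the facets are disjoint and lie in $\cC$. On each of them use $f(0)^2\le\int_0^\infty(f'^2+f^2)$, as in~\cite{p16}. For the last claim, note that at an extreme point of the convex hull of a polyhedron the tangent cone cannot have a convex complement.
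\end{proof}

In particular, facets of polyhedra are never active, and for $d=3$ all active faces are edges.

\section{Threshold resonances at a vertex}\label{sec3}

In this section $\cC$ is a polyhedral cone with a vertex at the origin. We assume that $\Lambda_F\ge\Sigma$ for all faces of positive dimension, with equality only for some edges (possibly none). These edges $e$ are the active faces of $\cC$.

Let $x>0$ be the coordinate along $e$ and let $y\in\cC_e$. Fix a small $\eps_0$ such that the sets $V_e:=\{|y|<3\eps_0x\}$ have disjoint closures away from the origin and $\cC$ coincides with $\RR\times\cC_e$ in $V_e$. For $x\ge1$ let $\Psi_e(x,\cdot)$ be the function $\eta(|y|/(\eps_0x))\psi_e(y)$ normalized in $L^2(\cC_e)$, and put $\Psi_e=0$ for $x<1$. Then
\begin{equation}\label{Psi}
\|\Psi_e(x,\cdot)-\psi_e\|_{H^1}+\|\partial_x\Psi_e(x,\cdot)\|\le Ce^{-cx},\qquad x>1.
\end{equation}
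For $g=(g_e)$ we write $g\Psi:=\sum_eg_e(x)\Psi_e$, and $\langle\cdot,\cdot\rangle_x$ is the scalar product in $y$ at a fixed $x$. Let $\cF$ be the space of all solutions of \eqref{res} in $\cC$.

\begin{theorem}\label{vert}
One has $\kappa<\infty$ and $\dim\cF<\infty$. For each $\Phi\in\cF$ there is a vector $a(\Phi)=(a_e)$ such that $\Phi^\flat:=\Phi-a(\Phi)\Psi$ decays exponentially: $e^{c|X|}\Phi^\flat$ belongs to $L^2(\cC)$, and to $H^1$ outside $B_2$. In particular, $\ker a=\ker(T_\cC-\Sigma)$.
\end{theorem}

\subsection{The energy space}

Call $w\in H^1_{\rm loc}$ \emph{transversal} if, for each $e$, the function $\langle w,\Psi_e\rangle_x$ is a multiple of $(2-x)_+$ on $[1,\infty)$. Every $u\in H^1_{\rm loc}$ has a unique decomposition $u=g\Psi+w$ with $g=0$ on $[0,1]$ and $w$ transversal, namely
\[
g_e(x)=\langle u,\Psi_e\rangle_x-(2-x)_+\langle u,\Psi_e\rangle_1,\qquad x\ge1 .
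\]
We write $u=(g,w)$ and let $\cX$ be the space of the functions for which
\[
\|u\|_\cX^2:=\|g'\|^2+\|w\|^2_{H^1}<\infty.
\]
It contains $H^1(\cC)$ continuously. The functions of bounded support are dense in it, since the derivatives of compactly supported $g$ are dense in $L^2(1,\infty)$.

As $\Psi_e(x,\cdot)$ is normalized, a computation at fixed $x$ gives
\begin{equation}\label{split}
q(u)=\|g'\|^2+q(w)+B(g,w),\qquad B(g,w):=B_1(g,g)+2B_2(g,w),
\end{equation}
where
\begin{align*}
B_1(g,\tilde g)&=\sum_e\int_1^\infty g_e\tilde g_e\big(\|\partial_x\Psi_e\|^2+q_e(\Psi_e)\big)\dd x,\\
B_2(g,w)&=\sum_e\int_1^\infty\Big(g_e'\langle\Psi_e,\partial_xw\rangle_x+g_e\langle\partial_x\Psi_e,\partial_xw\rangle_x+g_e\,q_e(\Psi_e,w)\Big)\dd x .
\end{align*}
Transversality and the eigenvalue equation for $\psi_e$ give
\begin{align*}
\langle\Psi_e,\partial_xw\rangle_x&=-\langle w,\Psi_e\rangle_1\,1_{\{x<2\}}-\langle\partial_x\Psi_e,w\rangle_x,\\
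q_e(\Psi_e,w)&=q_e\big(\Psi_e-\psi_e,\ \eta(|y|/(2\eps_0x))\,w\big).
\end{align*}
By \eqref{Psi}, all coefficients in $B$ thus decay exponentially. With a small $c_0>0$ and $[g]:=\|e^{-c_0x}g'\|$ we obtain
\begin{equation}\label{Bbd}
|B_1(g,\tilde g)|\le C[g][\tilde g],\qquad|B_2(g,w)|\le C[g]\,\|e^{-c_0|X|}w\|_{H^1}.
\end{equation}
Each term of $B$ has a factor which contains no derivative or is of rank one. So $B$ is compact on $\cX$.

\begin{lemma}\label{trans}
There is $R$ such that $q(w)\ge c\|w\|^2_{H^1}-C\int_{B_R}w^2$ for all transversal $w\in H^1(\cC)$.
\end{lemma}

\begin{proof}
By \eqref{gap} and \eqref{Psi}, for large $x$ we have
\begin{equation}\label{gap2}
q_e(\varphi)\ge c\|\varphi\|^2\quad\text{if }\varphi\perp\Psi_e(x,\cdot).
\end{equation}
For a large $s$ take a partition $\chi_0^2+\chi_\infty^2+\sum_e\chi_e^2=1$ with gradients $O(s^{-1})$ and the following properties: $\chi_0$ has bounded support; $\chi_e$ is supported in $V_e\cap\{x>s\}$ and depends only on $x$ on $\supp\Psi_e$; and $\chi_\infty$ is supported at distance at least $cs$ from the origin and from the active edges. Apply \eqref{gap2} to $\chi_ew$ and Lemma~\ref{loc}(a) to $\chi_\infty w$, and use \eqref{basic}.
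\end{proof}

\begin{proof}[Proof of Theorem~\ref{vert}]
By \eqref{split} and Lemma~\ref{trans}, Lemma~\ref{fred} applies. Hardy's inequality for $g$ shows that $\ker q\subset\cF$. It remains to prove that for $\Phi=(g,w)\in\cF$ both $g'$ and $w$ decay exponentially, since this also gives $\cF\subset\ker q$.

By Lemma~\ref{loc}(b), $e^{-\delta'|X|}\Phi\in H^1$ for all $\delta'>0$. Test the equation with $(\tilde g,0)$, where $\tilde g\in C_c^\infty(1,\infty)$. By \eqref{Bbd} we get $|\int g'\tilde g'|\le C[\tilde g]$. By duality, $e^{c_0x}(g'-b)\in L^2$ for a constant vector $b$, and $b=0$ because $g/x\in L^2$. So $g$ converges exponentially to a limit $a(\Phi)$.

Let $\varrho$ be a homogeneous Lipschitz function, comparable to $|X|$ and equal to $x$ on each $V_e$. Put $\beta:=\delta'\min\{(\varrho-2)_+,N-\varrho\}$. The functions $e^\beta w$ and $e^{2\beta}w$ are transversal. Testing with $(0,e^{2\beta}w)$ gives, for small $\delta'$ and uniformly in $N$,
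\[
q(e^\beta w)-\int|\nabla\beta|^2e^{2\beta}w^2=-B_2(g,e^{2\beta}w)\le C .
\]
Lemma~\ref{trans} and $N\to\infty$ yield $e^{\delta'\varrho}w\in H^1$.
\end{proof}

We need the coercivity of Lemma~\ref{fred} with the sharp constant at infinity. For a function $u$, let $\Phi_u$ be its orthogonal projection on $\cF$ in $L^2(\cC\cap B_{R_0})$.

\begin{lemma}\label{sharp}
There is a function $p$ on $[0,\infty)$ with $c\le p\le1$ and $1-p\le Ce^{-cx}$ such that, for admissible $u\in\cX$ and $u-\Phi_u=(g,w)$,
\[
q(u)\ge\int_0^\infty p\,|g'|^2\dd x+c\|w\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
We have $q(u)=q(u-\Phi_u)$. For $R\ge R_0$ put $\omega:=\min\{1,e^{-c_0(x-R)}\}$, and define $\tilde g$ by $\tilde g'=\sqrt\omega\,g'$ and $\tilde g(0)=0$. The function $(\tilde g,w)$ coincides with $u-\Phi_u$ in $B_{R_0}$. So Lemma~\ref{fred} gives, with $c_1\in(0,1)$ independent of $R$,
\[
\int\omega|g'|^2+q(w)+B(\tilde g,w)\ge c_1M,\qquad M:=\int\omega|g'|^2+\|w\|_{H^1}^2 .
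\]
Since $[g]^2\le M$ and $[g-\tilde g]^2\le e^{-2c_0R}M$, we have $|B(g,w)-B(\tilde g,w)|\le\frac12c_1M$ for a large $R$ by \eqref{Bbd}. Now \eqref{split} gives the claim with $p:=1-(1-\frac12c_1)\omega$.
\end{proof}

\subsection{Truncated cones}

Let $\ell$ be large and let $\ell_e\ge\ell$ be fixed multiples of $\ell$. Put
\[
\cC^\ell:=\cC\setminus\bigcup\nolimits_e\big(V_e\cap\{x\ge\ell_e\}\big).
\]
Let $\cH_\ell$ consist of the functions in $H^1(\cC^\ell)$ supported in $B_{\ell/2}\cup\bigcup_e\{|y|\le\eps_0x\}$. We write $q^\ell$ for the form $q$ with its integrals restricted to $\cC^\ell$ and to the corresponding part of $\partial\cC$. There is no boundary term on the cuts $\{x=\ell_e\}$.

\begin{proposition}\label{trunc}
Each admissible $u\in\cH_\ell$ has a representation
\[
u=f\Psi+\Phi_u^\flat+h,\qquad f(0)=a(\Phi_u),\qquad f_e(\ell_e)=\langle u,\Psi_e\rangle_{\ell_e},
\]
where $f_e\in H^1(0,\ell_e)$ and $h\in L^2(\cC^\ell)$ depend linearly on $u$, and
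\begin{equation}\label{tr}
q^\ell(u)+e^{-c\ell}\|u\|^2\ge(1-\ell^{-1})\sum_e\int_0^{\ell_e}p\,|f_e'|^2\dd x+c\|h\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $u=g\Psi+w$ in $\cC^\ell$. Let $\chi^2+\tilde\chi^2=1$, $\chi,\tilde\chi\ge0$, where $\chi=1$ outside the sets $V_e\cap\{x>\ell/2\}$, and in these sets $\chi$ is a function of $x/\ell$ which decreases from $1$ and vanishes for $x\ge\ell$. Both functions are Lipschitz on the supports of $u$ and $w$. The IMS formula and the trace inequalities in $\cC$ and $\cC_e$ give
\begin{equation}\label{h1}
\|u\|_{H^1}^2\le2q^\ell(u)+C\|u\|^2 .
\end{equation}

Put $\hat g_e(x):=g_e(\min\{x,\ell_e\})$ and $\hat u:=(\hat g,\chi w)\in\cX$. This function is admissible, and $\Phi_{\hat u}=\Phi_u$. The identity \eqref{split} also holds for $q^\ell$, with integrals over $x<\ell_e$. The integrands of $B$ for $u$ and for $\hat u$ agree for $x<\ell/2$. Using the IMS formula for $w$ and \eqref{gap2} for $\tilde\chi w$, we obtain
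\[
q^\ell(u)\ge q(\hat u)+c\|\tilde\chi w\|^2-C\ell^{-2}\int_{|X|>\ell/2}(\chi w)^2-Ce^{-c\ell}\|u\|_{H^1}^2 .
\]
Let $\hat u-\Phi_u=(g_1,w_1)$. The transversal part of $\Phi_u$ decays exponentially, so the last integral is at most $2\|w_1\|^2+Ce^{-c\ell}\|u\|^2$. Lemma~\ref{sharp} now gives
\[
q^\ell(u)+Ce^{-c\ell}\|u\|^2_{H^1}\ge\int p\,|g_1'|^2+c\|w_1\|^2+c\|\tilde\chi w\|^2 .
\]
Take $f:=g_1+a(\Phi_u)$ and $h:=w_1+(1-\chi)w$, and note that $1-\chi\le\tilde\chi$. These functions give the required representation, except that $f_e(\ell_e)$ has the required value only up to $O(e^{-c\ell})\|u\|$. Correct this by adding to $f_e$ an exponentially small linear function vanishing at $0$, and adjust $h$. In view of \eqref{h1}, all errors fit into \eqref{tr} after decreasing $c$.
\end{proof}

\section{The effective operator}\label{sec4}

We prove Theorem~\ref{thm1}. Let $Y$ be the union of the vertices and of the closures of the active faces. Active faces of dimension at least two will be called \emph{large}; they occur only in case (ii). By Lemma~\ref{simp}, the closure of a large face is a connected component of $Y$, and its vertices contribute neither to $K$ nor to $\bigoplus\ker(T_v-\Sigma)$. Section~\ref{sec3} applies at all other vertices, and we use the same small $\eps_0$ for all of them. Hence $K<\infty$, and $L$ has compact resolvent. At each of these vertices we fix a complement $\cF^1_v$ of $\ker a$ in the space $\cF$.

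\subsection{Lower bound}

Let $\chi$ be given by Lemma~\ref{loc}(c) for $\alpha Y$. Consider the functions $u\in H^1(\alpha\Omega)$ for which $\chi u$ is admissible at all vertices. They form a subspace of codimension at most $K$. We have $\chi u=u_0+\sum_Fu_F$, where $u_F$ is supported within distance $\sqrt\alpha$ of a large face $\alpha F$, and $u_0$ is supported within that distance of the rest of $\alpha Y$.

\emph{The graph.} Cut the support of $u_0$ perpendicularly to the active edges at their midpoints. Each piece of $u_0$ belongs to a space $\cH_\ell$, with $\ell=c\alpha$ and $\ell_e=\frac12\alpha|e|$. The functions $f$ of Proposition~\ref{trunc} match at the midpoints and satisfy $f(v)\in\cA_v$. With $S:=q(u_0)+e^{-c\alpha}\|u_0\|^2$ we get
\[
(1-C\alpha^{-1})\int p\,|f'|^2+c\|h\|^2\le S .
\]
At each vertex write $\Phi_{u_0}=\Phi_v^0+\Phi_v^1$ with $\Phi_v^0\in\ker a$ and $\Phi_v^1\in\cF_v^1$. The part $\Phi^1_v$ is determined by $f(v)$, so the exponential decay gives
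\[
\Big\|f\Psi+\sum_v(\Phi_v^1)^\flat\Big\|^2\le\|f\|^2+C\|f\|_\infty^2\le(1+C\alpha^{-1})\|f\|^2+C\alpha\|f'\|^2 .
\]
Consequently,
\[
\|u_0\|^2\le(1+C\alpha^{-1})\|f\|^2+C\alpha\sum_v\|\Phi_v^0\|^2+C\alpha S .
\]
On each edge introduce a variable $\sigma$ by $\mathrm d\sigma=\mathrm dx/p$. The new length of the edge is $\alpha|e|+O(1)$, and
\[
\int p\,|f'|^2\dd x=\int|\partial_\sigma f|^2\dd\sigma,\qquad\int f^2\dd x\le\int f^2\dd\sigma.
\]
Rescale $\sigma$ linearly to $[0,|e|]$, and let $\phi_e$ be $\sqrt\alpha f_e$ in this variable. Then $\phi_0:=((\alpha\Phi_v^0)_v,(\phi_e)_e)$ lies in the domain of the form $l_0$ of the first two parts of $L$, and
\begin{equation}\label{low1}
l_0(\phi_0)\le(1+C\alpha^{-1})\alpha^2S,\qquad\|u_0\|^2\le(1+C\alpha^{-1})\|\phi_0\|^2+C\alpha S .
\end{equation}

\emph{A large face.} Write $u_F=\psi_F(y)v(z,y)$. By \eqref{gs} and Lemma~\ref{simp},
\begin{equation}\label{gsF}
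q(u_F)=\int\psi_F^2|\nabla v|^2+\sum_i(n_i\cdot\xi_F-1)\int_{\alpha\Gamma_i}\psi_F^2v^2,
\end{equation}
and all terms are non-negative. For $y\in\cC_F$ with $|y|\le\sqrt\alpha$, the section $\{z:(z,y)\in\alpha\Omega\}$ arises from $\alpha F$ by moving the facets by $O(|y|)$. As $F$ is simple, the section has the same combinatorial type, and its vertices are affine in $y$. The barycentric subdivisions give a piecewise affine map $\Theta_y$ of $\alpha F$ onto the section, with $D_z\Theta_y=I+O(\alpha^{-1/2})$ and $\partial_y\Theta_y=O(1)$.

Put $\tilde v(z,y):=v(\Theta_yz,y)$, extended by zero for $|y|>\sqrt\alpha$, and $\bar v(z):=\int\tilde v\,\psi_F^2\dd y$. The spectral gap \eqref{gap} gives
\[
\int\psi_F^2|\tilde v-\bar v|^2\le C\int\psi_F^2|\nabla_y\tilde v|^2\le Cq(u_F).
\]
Let $\phi_F(z):=\alpha^{\frac12\dim F}\bar v(\alpha z)$, and let $\partial_DF$ be the Dirichlet part of $\partial F$. The last estimate, Jensen's inequality and \eqref{gsF} yield
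\begin{equation}\label{low2}
\begin{gathered}
\int_F|\nabla\phi_F|^2+c\alpha\int_{\partial_DF}\phi_F^2\le(1+o(1))\,\alpha^2q(u_F),\\
\|u_F\|^2\le(1+o(1))\|\phi_F\|^2+Cq(u_F).
\end{gathered}
\end{equation}
By the monotone convergence of forms and the compactness of $H^1(F)\hookrightarrow L^2(F)$, the eigenvalues of the form on the left converge to those of the mixed Laplacian on $F$.

\emph{Conclusion.} By Lemma~\ref{loc}(c),
\[
S+\sum_Fq(u_F)+\frac\gamma2\int(1-\chi^2)u^2\le q(u)+Ce^{-c\sqrt\alpha}\|u\|^2,
\]
and all terms on the left are non-negative. By \eqref{low1} and \eqref{low2}, the map $u\mapsto(\phi_0,(\phi_F))$ satisfies the assumptions of Lemma~\ref{comp} with $C_0=1$ and $\eps=o(1)$, and with $\eps=C\alpha^{-1}$ if there are no large faces. This gives the lower bound in \eqref{main}.

\subsection{Upper bound}

Let $\phi=(\phi_e)$ lie in the span of a fixed finite number of eigenfunctions of the graph Laplacian, so that $\|\phi\|_\infty+\|\phi'\|_\infty\le C\|\phi\|$. Let $f_e$ be $\alpha^{-1/2}\phi_e$ composed with the map of $[0,\alpha|e|]$ onto $[0,|e|]$ which is constant on the two end intervals of length $R_0$ and affine in between. Choose $\Phi_v\in\cF^1_v$ with $a(\Phi_v)=f(v)$ and put
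\[
u_\phi:=f\Psi+\sum_v\chi_v\Phi_v^\flat,\qquad\chi_v:=\eta\big(|X-\alpha v|/(c\alpha)\big).
\]
Here $\Psi_e$ is defined on each half of an edge from the nearest endpoint. Then $u_\phi\in H^1(\alpha\Omega)$, and $u_\phi=\Phi_v$ within distance $R_0$ of $\alpha v$. So $u_\phi$ is admissible.

Let $g:=f-f(v)$ on the half-edges at $v$, continued by constants beyond the midpoints. The contribution of the piece at $v$ to $q(u_\phi)$ equals, up to $O(e^{-c\alpha})\|\phi\|^2$, the quantity
\[
q(\Phi_v+g\Psi)=q(g\Psi)=\|g'\|^2+B_1(g,g)
\]
computed in $\cX$. Since $[g]\le C\alpha^{-3/2}\|\phi\|$, we get
\[
\alpha^2q(u_\phi)=\|\phi'\|^2+O(\alpha^{-1})\|\phi\|^2,\qquad\|u_\phi\|^2=(1+O(\alpha^{-1}))\|\phi\|^2 .
\]
Now add a function $u_*=\sum_v(\varphi_v+\chi_v\Phi^0_v)$ with $\varphi_v\in\cX_-$ and $\Phi^0_v\in\ker(T_v-\Sigma)$. The terms $\varphi_v$ decrease $q$, and the terms $\chi_v\Phi_v^0$ change it by an exponentially small amount. Also $|\langle u_\phi,u_*\rangle|\le C\alpha^{-1/2}\|\phi\|\|u_*\|$. Therefore
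\begin{align*}
\alpha^2q(u_\phi+u_*)&\le\|\phi'\|^2+C\alpha^{-1}\big(\|\phi\|^2+\|u_*\|^2\big),\\
\|u_\phi+u_*\|^2&\ge(1-C\alpha^{-1})\|\phi\|^2+\tfrac12\|u_*\|^2 .
\end{align*}

On a large face use \eqref{Jdef}, with $\phi$ smooth on the affine hull of $F$ and vanishing near $\partial_DF$. Such functions are dense in the form domain of the mixed Laplacian. By \eqref{gsF} they satisfy \eqref{Jlim}, with the norms taken over $F$, and their supports are disjoint from those above. The min-max principle gives the upper bound in \eqref{main}, with remainder $O(\alpha^{-1})$ if there are no large faces. Theorem~\ref{thm1} is proved.

\section{Non-resonant convex polytopes}\label{sec5}

We prove Theorem~\ref{thm2}. Let $\Omega$ be convex, and let $Y$ be as in Section~\ref{sec4}. For $U=\alpha\Omega$, or $U=\cC_G$ with $G\subset Z$, we keep the names $Y$, $Z$ and ``active face'' for the corresponding subsets of $\partial U$. Put $\rho:=1+\dist(\cdot,Z)$, so that $\rho\le Cr$.

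\subsection{Hardy inequalities}

We say that a face $G\subset Z$ has the \emph{Hardy property} if $\kappa<\infty$ for $\cC_G$ and
\[
q_G(u)\ge c\int\rho^{-2}u^2\quad\text{for all admissible }u\in H^1(\cC_G).
\]
If $\dim G\ge1$, then $\kappa=0$ and every $u$ is admissible.

\begin{lemma}\label{step}
Consider one of the following two situations:
\begin{itemize}
\item $U=\cC_G$, all faces in $Z$ of dimension greater than $\dim G$ have the Hardy property, and $u\in H^1(U)$;
\item $U=\alpha\Omega$, all faces in $Z$ have the Hardy property, and $u\in H^1(U)$ is admissible at all vertices.
\end{itemize}
Then there is $C_0$ such that
\begin{equation}\label{Q}
Q(u):=q(u)+C_0\int r^{-2}u^2\ge c\int\rho^{-2}u^2 .
\end{equation}
Moreover, let $\eps>0$, and let $r$ be sufficiently large on $\supp u$. Then there are functions $\phi_F\in H^1_0(F)$ on the active faces of $U$, linear in $u$, with
\begin{equation}\label{red}
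\sum_F\|\nabla\phi_F\|^2\le q(u)+\eps Q(u),\qquad\int r^{-2}u^2\le\sum_F\int_Fr^{-2}\phi_F^2+\eps Q(u).
\end{equation}
\end{lemma}

\begin{proof}
Use the IMS formula with a finite partition whose gradients are $O(r^{-1})$. On $\alpha\Omega$ take a dilation of a fixed partition which is constant near the vertices. On a cone take a partition which is homogeneous outside a ball, together with one function of bounded support; the latter contributes at least $-C\int r^{-2}u^2$. Each of the other cut-offs is supported in a small neighborhood of a point $p$ (a conical one in the case of a cone) in which $U$ coincides with $p+\cK_p$ or with the whole space. If $p\in Z$, use the Hardy property of the face of $p$. Otherwise $q\ge0$ and $\rho\ge cr$ on this neighborhood. This proves \eqref{Q}.

Given $\eps_1>0$, choose a function $\vartheta$ of $\log(\rho/r)$ such that $|\nabla\vartheta|\le\eps_1/\rho$, $\vartheta=0$ for $\rho\ge\eps_1r$, and $\vartheta=\frac\pi2$ for $\rho\le\eps_2r$, with some $\eps_2>0$. On $\alpha\Omega$ the function $u\sin\vartheta$ is admissible. Applying \eqref{Q}, we get
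\[
q(u\sin\vartheta)\ge-C_0\int r^{-2}u^2\sin^2\vartheta,\qquad\int r^{-2}u^2\sin^2\vartheta\le\eps_1^2\int\rho^{-2}u^2\le C\eps_1^2Q(u).
\]
Hence $q(u\cos\vartheta)\le q(u)+C\eps_1^2Q(u)$ by the IMS formula.

Let $u_1:=\chi u\cos\vartheta$, with $\chi$ from Lemma~\ref{loc}(c). It is supported in $\{\rho\ge\eps_2r,\ d_Y\le\sqrt r\}$. For large $r$ this set splits into disjoint parts near the active faces, in which $U$ is a product and $z$ stays away from $\partial F$. Put $\phi_F(z):=\langle u_1(z,\cdot),\psi_F\rangle$, and let $u_1^\perp$ be the part of $u_1$ orthogonal to $\psi_F$. By \eqref{gap} and Lemma~\ref{loc}(c),
\[
\sum_F\|\nabla\phi_F\|^2+c\|u_1^\perp\|^2+c\int(1-\chi^2)u^2\cos^2\vartheta\le q(u)+C\eps_1^2Q(u)+C\int e^{-c\sqrt r}u^2 .
\]
Since $r(z,y)\ge r(z,0)$ and $r$ is large, both inequalities in \eqref{red} follow.
\end{proof}

\begin{proof}[Proof of \textup{(B)}$\Rightarrow$\textup{(A)}]
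We prove the Hardy property by downward induction on $\dim G$. Each active face of $\cC_G$ lies in a half-space of its linear hull, so $\int r^{-2}\phi_F^2\le4\|\nabla\phi_F\|^2$. For $u$ supported far from the origin, \eqref{red} gives $\int r^{-2}u^2\le4q(u)+5\eps Q(u)$. With a small $\eps$ this yields $q(u)\ge c\int r^{-2}u^2$.

For a general $u$, use the IMS formula with a pair of cut-offs whose gradients have bounded support and are bounded by a small multiple of $r^{-1}$. This gives $C$ and $R$ such that
\[
\|u\|_*^2:=q(u)+C\int_{B_R}u^2\ge c\int r^{-2}u^2,\qquad u\in H^1(\cC_G).
\]
By \eqref{basic}, the norm $\|\cdot\|_*$ also controls the $H^1$-norm on each ball. The completion of $H^1(\cC_G)$ in this norm therefore maps continuously to $H^1_{\rm loc}$. This map is injective, since an element with zero image is orthogonal to all functions of bounded support. So Lemma~\ref{fred} applies. The elements of $\ker q$ solve \eqref{res} and vanish by (B). Hence $\kappa<\infty$, and $q(u)\ge c\|u\|_*^2\ge cQ(u)$ for admissible $u$. By \eqref{Q}, this is the Hardy property.

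Now $K<\infty$. Apply \eqref{red} on $\alpha\Omega$, rescale the $\phi_F$, and use Lemma~\ref{comp}. We obtain $\liminf\mu_{K+n}\ge E_n(L^D)$. The opposite bound is in Lemma~\ref{rough}.
\end{proof}

\subsection{A resonance destroys the Dirichlet asymptotics}

\begin{proof}[Proof of \textup{(A)}$\Rightarrow$\textup{(B)}]
Assume (A). Write $E_n:=E_n(L^D)$, and let $\phi_n$ be the associated orthonormal eigenfunctions. Let $\nu_n$ be the eigenvalues of the form $\alpha^2q$ restricted to the functions admissible at all vertices. By \eqref{Jlim}, $\limsup\nu_n\le E_n$. For an admissible $u$ and $\varphi\in\bigoplus_v\cX_-$ we have
\[
q(u+\varphi)\le q(u)-c\|\varphi\|^2,\qquad\|u\|^2\le(1+\alpha^{-1})\|u+\varphi\|^2+(1+\alpha)\|\varphi\|^2 .
\]
Thus $\mu_{K+n}\le(1+\alpha^{-1})\max\{\nu_n,0\}$, and (A) gives $\nu_n\to E_n$.

Let $E_n<E_{n+1}$, and let $P_n$ be the projection on the first $n$ eigenfunctions of the restricted form. By \eqref{Jlim} there are orthonormal admissible functions $v_k=J_\alpha\phi_k+o(1)$, $k\le n$, with $\alpha^2q(v_k)\to E_k$. The inequality
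\[
\sum_{k\le n}\alpha^2q(v_k)\ge\sum_{k\le n}\nu_k+(\nu_{n+1}-\nu_n)\sum_{k\le n}\|v_k-P_nv_k\|^2
\]
shows that $P_n-\sum_{k\le n}\langle\cdot,J_\alpha\phi_k\rangle J_\alpha\phi_k\to0$ in norm.

Let $u_\alpha$ be any sequence of normalized admissible functions with $\alpha^2q(u_\alpha)\le C$. After passing to a subsequence, $J_\alpha^*u_\alpha$ converges weakly to some $\phi$ with $\|\phi\|\le1$. For all $n$ as above,
\[
\sum_{k\le n}E_k\langle\phi,\phi_k\rangle^2+E_{n+1}\Big(1-\sum_{k\le n}\langle\phi,\phi_k\rangle^2\Big)\le C .
\]
So $\|\phi\|=1$, $\phi\in\bigoplus H_0^1(F)$, and $\|u_\alpha-J_\alpha\phi\|\to0$. On $F$ we have $\dist(\cdot,\partial F)\le C\dist(\cdot,Z)$. Hardy's inequality for $\phi$ then implies
\begin{equation}\label{mass}
\limsup_{\alpha}\int_{\dist(X,\alpha Z)\le\eps\alpha}u_\alpha^2=o(\eps^2),\qquad\eps\to0 .
\end{equation}

Suppose that $\Phi$ is a threshold resonance at $G$, and put $m(s):=\int_{|y|<s}\Phi^2$. Then $m(s_0)>0$ for some $s_0$, and $m(s)/s^2\to0$. So there are $s_i\to\infty$ with
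\[
m(s)\ge(s/s_i)^2m(s_i)\quad\text{for }s_0\le s\le s_i .
\]
Take $0\not\equiv\varphi\in C_c^\infty(G)$ (or $\varphi=1$ if $G$ is a vertex), a large constant $M$, and $\alpha=Ms_i$. Let $u_\alpha$ be the normalization of $\varphi(z/\alpha)\eta(|y|/s_i)\Phi(y)$. This function is admissible. By \eqref{cacc} and $m(s_i/2)\ge m(s_i)/4$, it satisfies $\alpha^2q(u_\alpha)\le C$. For small $\eps$, its integral in \eqref{mass} is at least $c\,m(\eps\alpha)/m(s_i)\ge c\eps^2$, a contradiction.
\end{proof}

\section{Finiteness of the discrete spectrum up to dimension four}\label{sec6}

We prove Theorem~\ref{thm3}(a). We may assume that $d\ge2$ and that the origin is a vertex of $\cC$. Put $\Sigma:=\inf\spec_{\rm ess}T_\cC$. If $\Sigma=-1$, Lemma~\ref{conc} applies. If all active faces are edges, Theorem~\ref{vert} applies. Together with Lemma~\ref{simp}, this covers $d\le3$ and the simplicial cones.

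It remains to consider $d=4$ and $\Sigma<-1$. Let $Y$ be the union of the origin and of the faces with $\Lambda_F=\Sigma$; these are edges and active two-dimensional faces. The edges may be resonant, so we can only expect a logarithmic Hardy inequality.

\begin{lemma}\label{loghardy}
Let $W(X):=(|X|\log|X|)^{-2}$. For a large $R$ one has $q(u)\ge c\int Wu^2$ for all $u\in H^1(\cC)$ vanishing in $B_R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{loc}(c) we may assume that $u$ is supported in $\{d_Y\le\sqrt r\}$. For an edge $e\subset Y$, the three-dimensional cone $\cC_e$ satisfies the assumptions of Section~\ref{sec3}, with $\kappa=0$. Its active edges correspond to the active faces of $\cC$ adjacent to $e$. Let $\zeta$ be the coordinate along $e$, and let $x$ be the coordinate along such an edge of $\cC_e$. Cut the support of $u$ near these faces along $\{x=\eps\zeta\}$, where $\eps$ is small and fixed. For large $R$ we obtain one piece for each edge and one for each two-dimensional face in $Y$.

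The piece of a face $F$ lies in $F'\times\cC_F$, where $F'\subset F$ is a sector or a punctured plane. It contributes to $q(u)$ at least
\[
S_F:=\int_{F'\times\cC_F}|\nabla_zu|^2 .
\]
The inequality $\int f'^2s\dd s\ge\frac14\int f^2(s\log^2s)^{-1}\dd s$ on the rays of $F'$, followed by the trace inequality on its circular arcs, gives
\begin{equation}\label{facep}
\int_{F'\times\cC_F}Wu^2+\int_{\partial F'\times\cC_F}|X|\,Wu^2\le CS_F .
\end{equation}

In the piece of an edge $e$, the function $u_\zeta:=u(\zeta,\cdot)$ belongs to $\cH_\ell$ with all truncation lengths equal to $\ell=\eps\zeta$. By Proposition~\ref{trunc}, $S(\zeta):=q_e^\ell(u_\zeta)+e^{-c\ell}\|u_\zeta\|^2\ge0$. Since $\|f\|^2\le C\ell|f(\ell)|^2+C\ell^2\|f'\|^2$, the same proposition gives
\[
\|u_\zeta\|^2\le C\ell^2S(\zeta)+C\ell\int_{x=\ell}u_\zeta^2+C\int_{B_{R_0}}u_\zeta^2 .
\]
Multiply by $(\zeta\log\zeta)^{-2}$ and integrate over $\zeta$. The second term on the right is controlled by \eqref{facep}, and the third by the one-dimensional Hardy inequality in $\zeta$. Altogether,
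\begin{align*}
c\int Wu^2&\le\sum_FS_F+\sum_e\int\big(S(\zeta)+\|\partial_\zeta u(\zeta,\cdot)\|^2\big)\dd\zeta\\
&\le q(u)+C\int e^{-c|X|}u^2 .
\end{align*}
The last term is absorbed if $R$ is large.
\end{proof}

As $\int^\infty(s\log s)^{-1}\dd s=\infty$, there is a radial function $\vartheta$ which vanishes in $B_R$, equals $\frac\pi2$ outside a larger ball, and satisfies $|\nabla\vartheta|^2\le cW$ with the constant of Lemma~\ref{loghardy}. The IMS formula gives
\[
q(u)\ge q(u\cos\vartheta)-C\|u\cos\vartheta\|^2,\qquad u\in H^1(\cC).
\]
By \eqref{basic} and Rellich's theorem, the right-hand side is non-negative on a subspace of finite codimension. This proves Theorem~\ref{thm3}(a).

\section{The Efimov effect}\label{sec7}

We prove Theorem~\ref{thm3}(b). We first tune a cone of dimension $d-1$ so that it has a positive threshold resonance. We then cut the product of this cone with a line by a facet which is almost parallel to the line and acts as a Neumann boundary after the ground state transform. The cut removes a positive part of the energy at each large scale.

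\subsection{The polytope}

Let $d\ge5$ and $X=(t,s,z,\zeta)\in\RR\times\RR^{d-4}\times\RR^2\times\RR$. Let $S\subset\RR^{d-4}$ be an open regular simplex circumscribed about the unit ball. Put $m_N:=(-\frac12,\frac{\sqrt3}2)$ and $m_D:=(\frac12,\frac{\sqrt3}2)$. For $h\in[\frac12,1]$ and $k\in[1,2]$ define
\begin{align*}
P&:=\{z\in\RR^2:\ m_N\cdot z>-1,\ \ z_2>-h,\ \ m_D\cdot z>-k\},\\
\cC'&:=\{(t,s,z):\ t>0,\ s\in atS,\ z\in atP\},
\end{align*}
where $a>0$ is small. The three sides of $P$, in this order, give facets $\Gamma_N$, $\Gamma_A$, $\Gamma_D$ of $\cC'$; only the middle side is bounded. Finally, put
\begin{gather*}
\eps:=\tfrac1{200},\qquad\sigma:=z_2-a\sqrt{1+\eps^2}\,t,\\
\cC:=(\cC'\times\RR)\cap\{\sigma<\eps\zeta\},\qquad\Omega:=\cC\cap\{t<1,\ \zeta<1+at\}.
\end{gather*}
For $a\le\eps$ the set $\Omega$ is a bounded convex polytope. Its tangent cone at the origin is $\cC$, which has $d+1$ facets.

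We use \eqref{gs} with $\xi:=(\lambda,0,0,0)$, where $\lambda:=\sqrt{1+a^{-2}}$, and put $\Sigma:=-\lambda^2$. For a facet with normal proportional to $(\tau a,m)$, $|m|=1$, the coefficient $n\cdot\xi-1$ equals
\[
b(\tau):=\frac{\tau\sqrt{1+a^2}}{\sqrt{1+\tau^2a^2}}-1,
\]
which has the sign of $\tau-1$. So it vanishes on all facets of $\Omega$ other than $\{t=1\}$ and those coming from $\Gamma_A$ and $\Gamma_D$. With $u=e^{-\lambda t}v$ and $\omega:=e^{-2\lambda t}$, the form $q$ of $\cC'$ becomes
\begin{equation}\label{qprime}
q'(u)=q_+(v)-|b(h)|\int_{\Gamma_A}u^2,\qquad q_+(v):=\int_{\cC'}\omega|\nabla v|^2+b(k)\int_{\Gamma_D}u^2 .
\end{equation}

\begin{lemma}\label{faces}
One can choose $a$ so small that, for all $h$ and $k$, all faces of $\Omega$ and of $\cC'$ not contained in $\{t=0\}$ have $\Lambda_F>\Sigma$. If in addition $q'\ge0$, then $\Sigma$ is the threshold of $\Omega$ and the bottom of the essential spectrum of $T_\cC$.
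\end{lemma}

\begin{proof}
The $(z,\zeta)$-sections of $\Omega$ are uniformly bounded. They all contain the tetrahedron $\{m_N\cdot z>0,\ m_D\cdot z>0,\ z_2<\eps\zeta,\ \zeta<1\}$, and hence a fixed ball with center $o$ and radius $r_1$. For a boundary point with $t>0$ put
\[
\xi':=\Big(-1,\ -\frac{2s}{at},\ \frac{2}{r_1}\big(o-(z,\zeta)\big)\Big).
\]
The facet $\{t=1\}$ has $n\cdot\xi'=1$, and every other facet through the point has $n\cdot\xi'\ge(2-2a)/\sqrt{1+4a^2}\ge1$. By \eqref{gs}, $\Lambda_F\ge-|\xi'|^2\ge-C$ with $C$ independent of $a,h,k$. This exceeds $\Sigma$ for small $a$. The faces of $\cC'$ are covered too, since $\cC'\times\RR$ is the tangent cone of $\Omega$ along the edge $e:=\{(0,0,0,\zeta):0<\zeta<1\}$.

The only face of positive dimension in $\{t=0\}$ which lies in $\overline\Gamma_A\times\RR$ is $e$, and $q'\ge0$ means that $\Lambda_e\ge\Sigma$. The other such faces have $\Lambda_F\ge\Sigma$ by \eqref{gs}. Equality holds for the three-dimensional one, with the eigenfunction $e^{-\lambda t}$. It remains to use \eqref{hvz}.
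\end{proof}

We fix such an $a$. Lemma~\ref{loc} applies to $\cC'$ with $Y=\overline{\cC'}\cap\{t=0\}$.

\subsection{Tuning the resonance}

For fixed $(t,s,z_2)$, the section of $\cC'$ is an interval with one end on $\Gamma_D$, of length
\[
l=2\sqrt3\,z_2+2(1+k)at.
\]
For $k>1$ we have on this interval
\begin{equation}\label{1d}
\int v^2\dd z_1\le\max\Big\{l^2,\frac{2l}{b(k)}\Big\}\Big(\int|\partial_{z_1}v|^2\dd z_1+b(k)\,v^2\big|_{\Gamma_D}\Big).
\end{equation}
As $l\le C|X|$, it follows that
\begin{equation}\label{hardy}
\int_{\cC'}r^{-2}u^2\le Cq_+(v).
\end{equation}

\begin{lemma}\label{tune}
There are $k>1$ and $h$ such that $q'\ge0$ and $\cC'$ carries a weak solution $u=e^{-\lambda t}v>0$ with $u/r\in L^2$ and
\begin{equation}\label{zero}
q_+(v)=|b(h)|\int_{\Gamma_A}u^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let first $h=\frac12$ and $k=1$. Take logarithmic cut-off functions $v=v(z)$ which tend to $1$ and satisfy $\int_{\RR^2}|\nabla v|^2\to0$. Then $q_+(v)\to0$, so $q'$ takes a negative value. This remains true for $k>1$ close to $1$, and we fix such a $k$.

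The polygons $P$ for two close values of $h$ are related by a bi-Lipschitz map $\Theta$ which respects the sides, is the identity outside a fixed bounded set, and is close to the identity in $W^{1,\infty}$. The map $(t,s,z)\mapsto(t,s,at\,\Theta(z/(at)))$ preserves $\omega$, and its derivative is uniformly close to the identity. It therefore changes $q_+(v)$ and $\int_{\Gamma_A}u^2$ by factors close to $1$.

So the set of the $h\in[\frac12,1]$ for which $q'$ takes negative values is relatively open. It contains $\frac12$, and it does not contain $1$ by \eqref{qprime}. Let $h$ be its supremum. Then $q'\ge0$. Transplanting negative test functions from smaller values of $h$ and taking absolute values, we obtain $0\le u_j\in H^1(\cC')$ with
\[
\int_{\Gamma_A}u_j^2=1,\qquad q'(u_j)\to0 .
\]

We pass to the limit in this sequence, as is done for null sequences in criticality theory~\cite{pt}. The values $q_+(v_j)$ are bounded. By \eqref{hardy}, a subsequence converges to some $u\ge0$, weakly in $H^1_{\rm loc}$ and strongly in $L^2(e^{-c|X|}\mathrm dX)$ for each $c>0$. The quantities $q_+(v)$, $\|u/r\|$ and $\int_{\Gamma_A}u^2$ are finite. Since $q'(u_j,\varphi)^2\le q'(u_j)q'(\varphi)\to0$, the function $u$ is a weak solution.

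To see that $u\not\equiv0$, put $\chi:=\frac12e^{-\delta\dist(\cdot,\Gamma_A)}$. The closed cones $\overline\Gamma_A$ and $Y$ meet only at the origin, so $\chi\le Ce^{-c|X|}$ on $\{d_Y\le r_0\}$. The IMS formula for $\chi$ and $\sqrt{1-\chi^2}$, the inequality $q'\ge0$ and Lemma~\ref{loc}(a) give
\[
q'(u_j)\ge q'(\chi u_j)-\tfrac43\delta^2\|\chi u_j\|^2\ge\frac\gamma2\|\chi u_j\|_{H^1}^2-C\int e^{-c|X|}u_j^2 .
\]
By the trace inequality and the normalization, $\|\chi u_j\|_{H^1}\ge c$. Thus $u\not\equiv0$, and $u>0$ by the maximum principle.

Finally, apply \eqref{cacc} with the cut-off $\eta(|X|/R)$ and let $R\to\infty$. As $u/r\in L^2$, this gives \eqref{zero}.
\end{proof}

\subsection{Slow decay of the resonance}

For $R>0$ define the mass inside and the energy outside the cut $\{\sigma=R\}$:
\[
M(R):=\int_{\cC'\cap\{\sigma<R\}}u^2,\qquad I(R):=\int_{\cC'\cap\{\sigma>R\}}\omega|\nabla v|^2+b(k)\int_{\Gamma_D\cap\{\sigma>R\}}u^2 .
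\]
The closed cone $\overline{\cC'}\cap\{\sigma\le2t\}$ meets $Y$ only at the origin. Lemma~\ref{loc}(b) with $\beta=\frac\delta2(d_Y-c|X|)$ therefore gives
\begin{equation}\label{tail}
\int_{\cC'\cap\{\sigma\le2t\}}u^2<\infty .
\end{equation}
In particular, $M(R)<\infty$ and $u\in H^1(\cC'\cap\{\sigma<R\})$.

\begin{lemma}\label{growth}
One has $M(R)\ge cR^{2/7}$ for large $R$.
\end{lemma}

\begin{proof}
Let $\theta$ be the polar angle of $z$, and put
\[
H(z):=|z|^{6/7}\sin\Big(\frac67\Big(\theta+\frac\pi3\Big)\Big)\quad\text{for }-\frac\pi3\le\theta\le\frac{5\pi}6,\qquad H(z):=0\quad\text{otherwise}.
\]
This function is non-negative and subharmonic. The measure $\Delta H$ has a positive density on the ray $\{\theta=\frac{5\pi}6\}$, which lies inside $P$.

Where $H>0$, the polar angle of $\nabla H$ is $\frac{3\pi}{14}+\frac\theta7\in[\frac\pi6,\frac\pi3]$. So $m_N\cdot\nabla H\ge0$ and $\partial_{z_2}H\ge0$; that is, the outer normal derivative of $H$ is non-positive on $\Gamma_N$ and $\Gamma_A$. On $\Gamma_D$ we have $m_D\cdot z<0$ and $z_1=(m_D-m_N)\cdot z\le(1-k)at<0$. Hence $\theta\in(\frac{5\pi}6,\frac{3\pi}2)$ there, and $H$ vanishes near $\Gamma_D$.

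Put $\chi:=\eta(\sigma_+/(2R))$, $R\ge1$. Integrate by parts in $z$ and use $b(h)\le0$ and $v>0$. This gives
\[
q'(e^{-\lambda t}H,\chi u)\le-\int_{\cC'}\omega\,\chi v\,\Delta H\le-c,
\]
with $c>0$ independent of $R$. On the other hand, $q'(u,\chi e^{-\lambda t}H)=0$. Subtracting, we obtain
\begin{equation}\label{wr}
c\le\int_{\cC'\cap\{R<\sigma<2R\}}\omega\,(H\nabla v-v\nabla H)\cdot\nabla\chi .
\end{equation}
On this set $R\le|z|\le C(R+t)$, so the integral of $\omega(R^{-2}H^2+|\nabla H|^2)$ over it is at most $CR^{12/7}$. Since $\sigma<0$ on $\Gamma_A$, formulas \eqref{cacc} and \eqref{qprime}, with a cut-off supported in $\{R/2<\sigma<3R\}$, bound the integral of $\omega(|\nabla v|^2+R^{-2}v^2)$ over the same set by $CR^{-2}M(3R)$. Now \eqref{wr} gives $c\le CR^{-1/7}M(3R)^{1/2}$.
\end{proof}

\subsection{Infinitely many eigenvalues}

As $\frac14<\frac27$, Lemma~\ref{growth} provides arbitrarily large $R$ with $M(2R)\ge2^{1/4}M(R)$. Let
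\[
D_R:=\cC'\cap\{R<\sigma<2R,\ t<R\}.
\]
By \eqref{tail}, and since $2^{1/4}-1>\frac16$, for such large $R$ we have
\[
\int_{D_R}u^2\ge M(2R)-M(R)-C\ge\tfrac16M(R).
\]
The set $D_R$ is a union of the intervals in \eqref{1d}. On it $z_2\le3R$, so $l\le12R$. Hence, for such large $R$,
\begin{equation}\label{IM}
I(R)\ge\frac1{144R^2}\int_{D_R}u^2\ge\frac{M(R)}{864R^2}.
\end{equation}

Let $f_R(\zeta):=\sin(2\pi\eps\zeta/R)$ for $R/2\le\eps\zeta\le R$, and $f_R:=0$ elsewhere. The function $f_R(\zeta)u(t,s,z)$ belongs to $H^1(\cC)$. We compute its energy by \eqref{gs}. The facet $\{\sigma=\eps\zeta\}$ gives no boundary term. For $\zeta>0$ the set $\{\sigma<\eps\zeta\}$ contains the whole of $\Gamma_A$, so by \eqref{zero} the part of $q'(u)$ which comes from this set equals $-I(\eps\zeta)$. Using the monotonicity of $M$ and $I$, and then \eqref{IM}, we get
\begin{align*}
q(f_Ru)&=\int_\RR\Big(M(\eps\zeta)f_R'(\zeta)^2-I(\eps\zeta)f_R(\zeta)^2\Big)\dd\zeta\\
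&\le\Big(4\pi^2\eps^2-\frac1{864}\Big)\frac{M(R)}{R^2}\int_\RR f_R^2\dd\zeta<0,
\end{align*}
because $4\pi^2\eps^2<10^{-3}$.

A sufficiently sparse sequence of such $R$ gives infinitely many test functions with disjoint supports and negative energy. By the min-max principle and Lemma~\ref{faces}, the operator $T_\cC$ has infinitely many eigenvalues below $\Sigma=\inf\spec_{\rm ess}T_\cC$. Since $\Sigma$ is also the threshold of $\Omega$, this polytope has $K=\infty$. Theorem~\ref{thm3} is proved.

\end{document}
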